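\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfw}{\mathsf w}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{On the Gibbs states of the low-temperature Potts model on $\Z^2$:\\ a short proof}
\author{Claude}
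\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coquille, Duminil-Copin, Ioffe and
Velenik that, for $\beta>\log(1+\sqrt q)$, every Gibbs state of the $q$-state
Potts model on $\Z^2$ is a mixture of the $q$ pure phases. We prove the
finite-volume form of the theorem, uniformly in the boundary condition. For
observables supported within distance $n^\ep$ of the center of a box of radius
$n$, the error improves from $n^{-1/2+14\ep}$ to $n^{-1/2+\ep}\log n$. Apart
from textbook facts, the only input is exponential decay in the subcritical
random-cluster model. The argument cuts the interfaces along concentric squares
and shows that the resulting pieces slide against each other by essentially
independent unit steps.
\end{abstract}

\section{Introduction}

\subsection{History of the problem}

A planar spin system at low temperature is expected to have no Gibbs states
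other than mixtures of its pure phases. A boundary condition can create
interfaces, but these are one-dimensional and should fluctuate too much to be
seen from a fixed point. For the Ising model the classification was obtained by
Aizenman~\cite{Aiz80} and Higuchi~\cite{Hig81}, and the proof was later
streamlined by Georgii and Higuchi~\cite{GH00}. Dobrushin and
Shlosman~\cite{DS85} treated a large class of models at very low temperature, by
surgery on contours. Coquille and Velenik~\cite{CV12} proved a finite-volume
version of the Ising theorem, with a rate of convergence.

Two proofs are known to us for the Potts model at all $\beta>\beta_c$. The
first, by Coquille, Duminil-Copin, Ioffe and Velenik~\cite{CDIV14}, is
quantitative. It reduces the boundary condition to boundedly many marked points
and shows that the interfaces follow a Steiner forest for the surface tension.
It then analyzes the fluctuations of segments and of triple junctions with the
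Ornstein--Zernike theory of~\cite{CIV08}. The second, by Glazman and
Manolescu~\cite{GM}, extends the method of~\cite{GH00} to the random-cluster
model. It rests on a study of infinite clusters in half-planes and on a joint
exploration of two independent configurations. It applies at $\beta_c$ as well,
but gives no rate.

The proof below gives the quantitative theorem without determining the geometry
of the interfaces. It uses no surface tension, Steiner trees, renewal structure
or analysis of infinite clusters, and it does not distinguish between lines,
junctions and more complicated networks.

Several of its ideas come from earlier work. From~\cite{CDIV14} we take the
reformulation in terms of the boundary cluster of a conditioned subcritical
random-cluster model, and the observation that the conditioning costs at most
an exponential of the perimeter. Resampling local patterns to produce a Gaussian
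spread is a technique for self-avoiding walks, developed by Duminil-Copin,
Glazman, Hammond and Manolescu~\cite{DGHM16} on the basis of Kesten's pattern
theorem~\cite{Kes63}. Distributing a translation over many concentric layers is
the principle of Mermin--Wagner arguments for particle
systems~\cite{FP81,Ric07}; see also~\cite{DS85} for surgery on contours in the
present context. Our contribution is a way to carry out such a resampling on an
arbitrary network of interfaces, at every $\beta>\beta_c$.

\subsection{Statement of the results}

Fix an integer $q\ge2$. For a finite set $\Lambda\subset\Z^2$ and
$\sigma\in\{1,\dots,q\}^{\Z^2}$, the Potts measure $\bbP^\sigma_\Lambda$ at
inverse temperature $\beta$ is carried by the configurations $\eta$ equal to
$\sigma$ off $\Lambda$, and
\[
\bbP^\sigma_\Lambda(\eta)\ \propto\
\exp\Bigl(\beta\sum_{x\sim y,\ \{x,y\}\cap\Lambda\ne\emptyset}\one_{\eta_x=\eta_y}\Bigr).
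\]
Let $\mathcal G_{q,\beta}$ be the set of Gibbs states, that is, of probability
measures whose conditional law given the spins off any finite $\Lambda$ is
$\bbP^\sigma_\Lambda$. The \emph{pure phase} $\bbP^{(i)}$ is the limit of
$\bbP^\sigma_\Lambda$ as $\Lambda\uparrow\Z^2$ with $\sigma\equiv i$. It is a
translation invariant Gibbs state. The critical point is
$\beta_c(q)=\log(1+\sqrt q)$~\cite{BD12}.

\begin{theorem}\label{thm:gibbs}
If $\beta>\beta_c(q)$, then $\mathcal G_{q,\beta}$ is the convex hull of
$\bbP^{(1)},\dots,\bbP^{(q)}$. In particular, every Gibbs state is translation
invariant.
\end{theorem}

This will follow from a finite-volume estimate. Write
$\Lambda_n=[-n,n]^2\cap\Z^2$.

\begin{theorem}\label{thm:main}
Let $\beta>\beta_c(q)$. There is $C=C(\beta,q)$ with the following property. For
every $n\ge2$ and every $\sigma$, there is a probability vector
$(\alpha_1,\dots,\alpha_q)$, depending only on $(n,\sigma,\beta,q)$, such that
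\[
\Bigl|\bbP^\sigma_{\Lambda_n}[g]-\sum_{i=1}^q\alpha_i\,\bbP^{(i)}[g]\Bigr|
\le C\|g\|_\infty\Bigl(\frac{r\log n}{\sqrt n}+e^{-r/C}\Bigr)
\]
for every integer $r\ge1$ and every function $g$ of the spins in $\Lambda_r$.
\end{theorem}

For $r=\lfloor n^\ep\rfloor$ the right-hand side is at most
$C_\ep\|g\|_\infty n^{-1/2+\ep}\log n$. Theorem~\ref{thm:main} therefore contains
\cite[Theorem~1.4]{CDIV14}, where the error is
$C_\ep\|g\|_\infty n^{-1/2+14\ep}$. The exponent $1/2$ cannot be improved for
$q=2$~\cite[Proposition~1.1]{CV12}.

\medskip
Here is the plan. In the random-cluster representation, the interfaces forced by
$\sigma$ lie in the cluster $\sfC$ of the boundary. It suffices to show that
$\sfC$ is unlikely to contain a given point far from the boundary
(Section~\ref{sec:FK}). This cluster is thin: it has $O(m)$ vertices in a box of
radius $m$ (Section~\ref{sec:cluster}). We cut it along $N\asymp n/\log n$ nested
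squares, each displaced from the previous one by an independent random vector
in $\{0,1\}^2$, and we reveal each piece in the frame of its own square
(Section~\ref{sec:cut}). Most cuts sever only boundedly many edges. Across such
a cut the pieces can be reconnected at bounded cost, whatever the displacement
is. So, even after the pieces have been revealed, the position of the central
piece behaves like a planar random walk after order $N$ steps. It lies in a box
of radius $\sqrt n$, and each position has probability $O(1/N)$. By thinness,
only $O(\sqrt n)$ of these positions put the given point in $\sfC$. This gives
the bound $O(\sqrt n/N)$ (Section~\ref{sec:proof}).

\subsection{Open problems}

We expect that the factor $\log n$ in Theorem~\ref{thm:main} can be removed. It
comes from the spacing needed to decouple the cuts. Our argument also leaves out
$\beta=\beta_c$, where the Gibbs states are classified in~\cite{GM}. It would be
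interesting to obtain a rate there for $q>4$.

\subsection{Notations}

Distances and $\|\cdot\|$ refer to the supremum norm. We put
$\Lambda_m(x)=x+\Lambda_m$ and $\partial\Lambda_m(x)=\{v:\|v-x\|=m\}$. A set of
vertices is identified with the subgraph of $\Z^2$ that it induces. A graph $X$
has vertex set $V(X)$, edge set $E(X)$ and $k(X)$ connected components. A
\emph{face} is a unit square of $\Z^2$, and $\Lambda_m^*$ is the set of faces in
$[-m,m]^2$. The letter $C$ denotes a finite constant that may change from line
to line. All constants depend only on the parameters of the model.

\section{From the Potts model to the boundary cluster}\label{sec:FK}

\subsection{The subcritical random-cluster model}

Fix $q\ge1$ and $0<p<p_c(q)=\sqrt q/(1+\sqrt q)$, and put $\lambda=p/(1-p)$. On
a finite graph $G$, the random-cluster measure $\phi_G^\xi$ gives a set $\omega$
of open edges a weight $\lambda^{|\omega|}q^{k(\omega)}$, where clusters are
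counted after making the identifications prescribed by the boundary condition
$\xi$. The free and wired conditions are written $\sff$ and $\sfw$. We use the
following textbook facts~\cite[Chapters~3 and~4]{Gri06}.
\begin{itemize}
\item Given the edges outside a subgraph, the law inside it is the
random-cluster measure with the induced boundary condition.
\item The measure increases stochastically when more vertices are wired, and
decreases when edges are conditioned to be closed.
\item Given all other edges, an edge is open with probability between
$\tilde p=p/(p+q(1-p))$ and $p$.
\item The measures $\phi^\sff_{\Lambda_m}$ increase to a translation invariant
measure $\phi$ on $\Z^2$. Given that all edges leaving a finite set $D$ are
closed, the law of $\phi$ in $D$ is $\phi_D^\sff$.
\end{itemize}
The only further input is exponential decay. We quote it
from~\cite[Theorem~1.2]{DRT19}, with the value of $p_c(q)$ from~\cite{BD12}:
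there is $c\in(0,1]$ such that
\begin{equation}\label{eq:decay}
\phi^\sfw_{\Lambda_m}(0\lra\partial\Lambda_m)\le e^{-cm}\qquad\text{for all }m\ge1.
\end{equation}
The letter $c$ is reserved for this constant.

For a finite set $V\subset\Z^2$, let $\Iso(V)$ be the event that all edges with
an endpoint in $V$ are closed. Set
\[
\Psi(W)=\phi\bigl(\Iso(W)\bigr),\qquad
\Psi(W\mid V)=\phi\bigl(\Iso(W)\bigm|\Iso(V)\bigr)\ge(1-p)^{4|W|}.
\]
The next lemma is a simple case of well-known mixing estimates~\cite{Ale98}.

\begin{lemma}\label{lem:mix}
Let $U,V,W\subset\Z^2$ be finite, and let $\calE$ be an increasing event
depending on the four edges at a vertex $v$. Then
\begin{align}
\bigl|\phi(\calE\mid\Iso(U))-\phi(\calE\mid\Iso(V))\bigr|
&\le Ce^{-c\,\dist(v,\,U\triangle V)},\label{eq:mix1}\\
\bigl|\log\Psi(W\mid U)-\log\Psi(W\mid V)\bigr|
&\le C\sum_{w\in W}e^{-c\,\dist(w,\,U\triangle V)}.\label{eq:mix2}
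\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:mix1}, we may assume that $U\neq V$, that
$d=\dist(v,U\triangle V)-1\ge1$, and that $v\notin U$. On
$G=\Lambda_d(v)\setminus U=\Lambda_d(v)\setminus V$, both conditional measures
lie stochastically between $\phi_G^\sff$ and $\phi_G^\sfw$, where $\sfw$ wires
$G\cap\partial\Lambda_d(v)$. Under $\phi_G^\sfw$, reveal the cluster of the wired
vertices. If it misses $v$, the remaining edges have the free law on a subgraph
of $G$, which is dominated by $\phi^\sff_G$. Hence
\[
\phi_G^\sfw(\calE)-\phi_G^\sff(\calE)\le\phi_G^\sfw\bigl(v\lra\partial\Lambda_d(v)\bigr)\le e^{-cd}.
\]
For \eqref{eq:mix2}, enumerate $W=\{w_1,w_2,\dots\}$ and write
$\Psi(W\mid U)=\prod_j\Psi(\{w_j\}\mid U\cup\{w_1,\dots,w_{j-1}\})$, and likewise
for $V$. Each factor is at least $(1-p)^4$, and \eqref{eq:mix1} compares
corresponding factors.
\end{proof}

\subsection{Coupling with the Potts model}\label{sub:coupling}

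Let $q\ge2$ be an integer and let $\beta>\beta_c(q)$. Define $p$ by
$\lambda=q/(e^\beta-1)$. Then $\lambda<\sqrt q$, that is, $p<p_c(q)$. We put the
spins on the faces of $\Z^2$. The Edwards--Sokal coupling, in its dual form,
gives to a spin configuration $\eta$ equal to $\sigma$ off $\Lambda_n^*$ and a
set $\omega\subset E(\Lambda_n)$ the weight
\begin{equation}\label{eq:ES}
\prod_{e\in E(\Lambda_n)\setminus\omega}(e^\beta-1)\,
\one\{\text{$\eta$ agrees on the two sides of $e$}\}.
\end{equation}
Summing over $\omega$ shows that $\eta$ has law $\bbP^\sigma_{\Lambda_n^*}$.
Summing over $\eta$ gives a factor $q$ for each bounded component of
$\mathbb R^2\setminus\omega$, and by Euler's formula there are
$|\omega|+k(\omega)-|\Lambda_n|$ of them. So $\omega$ has law
$\phi^\sff_{\Lambda_n}(\,\cdot\mid\calA_\sigma)$, where $\calA_\sigma$ is the
event that some $\eta$ has positive weight. By planar duality, $\calA_\sigma$
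says the following. Whenever the outer faces of two edges $e,e'$ of the circuit
$\partial\Lambda_n$ have different spins, an open path joins the two arcs of
$\partial\Lambda_n\setminus\{e,e'\}$. We shall only use that $\calA_\sigma$ is a
boundary event in the following sense.

\begin{definition}
A non-empty event $\calA$ in $\Lambda_n$ is a \emph{boundary event} if
$\omega'\in\calA$ whenever $\omega\in\calA$ and any two vertices of
$\partial\Lambda_n$ connected in $\omega$ are connected in $\omega'$.
\end{definition}

The \emph{$i$-coloring} of an edge configuration is defined as follows. Faces
surrounded by no open circuit get spin $i$. The other faces are grouped into
classes, two faces being equivalent if no open circuit separates them, and the
classes get independent uniform spins. Taking $\sigma\equiv i$ in \eqref{eq:ES},
we see that the $i$-coloring of $\phi^\sff_{\Lambda_m}$ is the Potts measure in
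$\Lambda_m^*$ with boundary condition $i$.

\begin{lemma}\label{lem:relax}
If $D\supset\Lambda_{3r}$ is finite, then on $\Lambda_r^*$ the $i$-coloring of
$\phi_D^\sff$ is within total variation distance $Ce^{-cr/2}$ of $\bbP^{(i)}$.
\end{lemma}

\begin{proof}
Couple $\omega_D\sim\phi_D^\sff$ and $\omega\sim\phi$ so that
$\omega_D\subset\omega$. Apply \eqref{eq:mix1} with $U=\emptyset$ and $V$ the set
of outer neighbors of $D$. It shows that $\omega_D$ and $\omega$ differ in
$\Lambda_{2r}$ with probability at most $Cr^2e^{-cr}$. If a circuit of $\omega$
surrounds a face of $\Lambda_r^*$ and visits $v\notin\Lambda_{2r}$, then $v$ is
connected to distance $\|v\|/2$. By \eqref{eq:decay} and a sum over $v$, such a
circuit exists with probability at most $Cre^{-cr}$. Outside these two events,
$\omega_D$ and $\omega$ have the same circuits surrounding faces of
$\Lambda_r^*$, so their colorings can be made to agree there. This proves the
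claim with the $i$-coloring of $\phi$ in place of $\bbP^{(i)}$. Taking
$D=\Lambda_{3r}$ and $r\to\infty$ shows that these two measures coincide.
\end{proof}

\subsection{Reformulation of the problem}

The \emph{boundary cluster} $\sfC$ is the graph formed by the open clusters that
meet $\partial\Lambda_n$. It contains every vertex of $\partial\Lambda_n$.
Sections~\ref{sec:cluster}--\ref{sec:proof} prove the following estimate, in
which $q$ need not be an integer.

\begin{theorem}\label{thm:RC}
Let $q\ge1$ and $0<p<p_c(q)$. For every $n\ge2$, every boundary event $\calA$ in
$\Lambda_n$ and every $z$ with $\|z\|\le n/2$,
\[
\phi^\sff_{\Lambda_n}(z\in\sfC\mid\calA)\le \frac{C\log n}{\sqrt n}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the site $x$ with the face $x+[0,1]^2$. Then
$\Lambda_n^*\subset\Lambda_n$ and $\Lambda_r\subset\Lambda_{r+1}^*$. By the Markov
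property, $\bbP^\sigma_{\Lambda_n}$ is an average of Potts measures in
$\Lambda_n^*$. It is therefore enough to prove the bound for
$\bbP^\sigma_{\Lambda_n^*}$ and for $g$ depending on $\Lambda_r^*$. We may assume
$3r\le n/2$, since otherwise the bound is trivial.

Work in the coupling \eqref{eq:ES}. If $0\in\sfC$, put $D=\emptyset$ and $I=1$.
Otherwise let $D$ be the component of $0$ in the lattice graph
$\Lambda_n\setminus V(\sfC)$. Both $D$ and $\Z^2\setminus D$ are connected, so the
edges leaving $D$ are dual to a circuit of faces. These edges are closed, so the
faces of that circuit have a common spin, which we call $I$. Put
$\alpha_i=\mathrm{Prob}(I=i)$.

The event that $(D,I)$ takes a given value does not depend on the edges of $D$,
nor on the spins of the faces with four corners in $D$. By \eqref{eq:ES},
conditionally on $(D,I)$ these edges have law $\phi_D^\sff$ and these spins are
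their $I$-coloring. Lemma~\ref{lem:relax} gives
\[
\Bigl|\bbP^\sigma_{\Lambda_n^*}[g]-\sum_i\alpha_i\bbP^{(i)}[g]\Bigr|
\le2\|g\|_\infty\bigl(\mathrm{Prob}(\Lambda_{3r}\not\subset D)+Ce^{-cr/2}\bigr).
\]
If $\Lambda_{3r}\not\subset D$, then $\sfC$ contains one of the $24r$ vertices of
$\partial\Lambda_{3r}$. Theorem~\ref{thm:RC} bounds the probability of this event
by $Cr\log n/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
Mixtures of Gibbs states are Gibbs states. Conversely, let
$\bbP\in\mathcal G_{q,\beta}$ and integrate Theorem~\ref{thm:main} over
$\sigma\sim\bbP$. Along a subsequence of $n$, the averaged coefficients converge
to a probability vector $\alpha$. For a local function $g$ we obtain
$|\bbP[g]-\sum_i\alpha_i\bbP^{(i)}[g]|\le C\|g\|_\infty e^{-r/C}$ for all large
$r$. Let $r\to\infty$.
\end{proof}

\section{Size and law of the boundary cluster}\label{sec:cluster}

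From now on we fix a boundary event $\calA$ and write
$\mu=\phi^\sff_{\Lambda_n}(\,\cdot\mid\calA)$. No constant depends on $\calA$.

\begin{proposition}\label{prop:thin}
There is a constant $K$ such that, for every box
$B=\Lambda_m(x)\subset\Lambda_n$ with $m\ge1$,
\[
\mu\bigl(|V(\sfC)\cap B|>Km\bigr)\le e^{-m}.
\]
\end{proposition}

\begin{proof}
Let $\sfC_B$ be the set of vertices joined to $\partial B$ by open paths in $B$.
It contains $V(\sfC)\cap B$. Condition on the edges not in $B$. If $\calA$ is
still possible, then it occurs as soon as the $8m$ edges of the circuit
$\partial B$ are open. Therefore
\begin{equation}\label{eq:cost}
\mu(|\sfC_B|>Km)\le\tilde p^{-8m}\,\phi_B^\sfw(|\sfC_B|>Km).
\end{equation}

We estimate the last probability by a Peierls argument. Fix a large integer
$\ell$, and let $\Gamma$ be the set of $u\in\ell\Z^2$ such that $\Lambda_\ell(u)$
meets $\sfC_B$. Since $\sfC_B\supset\partial B$ is a connected subset of $\Z^2$,
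the set $\Gamma$ contains a deterministic point and is connected for the
adjacency $\|u-u'\|=\ell$. So there are at most $a^j$ possible sets $\Gamma$ of
size $j$, with $a$ an absolute constant.

At most $C_\ell m$ points $u\in\Gamma$ have $\Lambda_{2\ell}(u)\not\subset B$. For
each of the others, $\Lambda_\ell(u)$ is connected to
$\partial\Lambda_{2\ell}(u)$. By \eqref{eq:decay}, this connection has
probability at most $(2\ell+1)^2e^{-c\ell}$ given the edges outside
$\Lambda_{2\ell}(u)$. If $j\ge2C_\ell m$, at least $j/50$ of these points lie in
one coset of $5\ell\Z^2$, and their boxes $\Lambda_{2\ell}(u)$ are disjoint.
Hence, for $\ell$ large enough,
\[
\phi_B^\sfw(|\Gamma|=j)\le a^j\bigl((2\ell+1)^2e^{-c\ell}\bigr)^{j/50}\le e^{-j}
\qquad(j\ge2C_\ell m).
\]
Since $|\sfC_B|\le(2\ell+1)^2|\Gamma|$, the right-hand side of \eqref{eq:cost} is
at most $e^{-m}$ when $K$ is large.
\end{proof}

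Call a subgraph $X$ of $\Lambda_n$ \emph{admissible} if it contains all vertices
of $\partial\Lambda_n$, each of its components meets $\partial\Lambda_n$, and
$E(X)\in\calA$.

\begin{lemma}\label{lem:law}
Under $\mu$, the graph $\sfC$ is admissible, and for admissible $X$,
\[
\mu(\sfC=X)\ \propto\ q^{k(X)}\,\lambda^{|E(X)|}\,q^{-|V(X)|}\,\Psi(V(X)).
\]
\end{lemma}

\begin{proof}
The occurrence of $\calA$ is determined by $\sfC$. Under
$\phi^\sff_{\Lambda_n}$, the events $\{\sfC=X\}$ and $\Iso(V(X))$ have total
weights $\lambda^{|E(X)|}q^{k(X)}Z$ and $q^{|V(X)|}Z$, where $Z$ is the free
partition function of $\Lambda_n\setminus V(X)$. Since
$V(X)\supset\partial\Lambda_n$, we also have
$\Psi(V(X))=\phi(\text{all edges leaving $\Lambda_n$ are closed})\,
\phi^\sff_{\Lambda_n}(\Iso(V(X)))$.
\end{proof}

\section{Cutting the cluster into sliding pieces}\label{sec:cut}

In the rest of the paper $n$ is large, as we may assume in
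Theorem~\ref{thm:RC}.

\subsection{Pieces, gaps and ports}

Put
\[
L=\lceil(3/c)\log n\rceil,\qquad N=\lfloor n/(8L)\rfloor .
\]
Sample $\sfC$ under $\mu$, an offset $t$ uniformly in $\{0,\dots,L-1\}$, and steps
$s_1,\dots,s_N$ uniformly in $\{0,1\}^2$, all independently. Define
\[
\rho_i=n-iL-t,\qquad x_0=0,\qquad x_i=s_1+\dots+s_i,
\]
and
\[
Z_0=\Lambda_n\setminus\Lambda_{\rho_1},\qquad
Z_i=\Lambda_{\rho_i-2}\setminus\Lambda_{\rho_{i+1}}\quad(0<i<N),\qquad
Z_N=\Lambda_{\rho_N-2}.
\]
Whatever the steps are, $\Lambda_n$ is partitioned into the \emph{zones}
$x_i+Z_i$, $0\le i\le N$, and the \emph{gaps}
\[
\Lambda_{\rho_i}(x_{i-1})\setminus\Lambda_{\rho_i-2}(x_i),\qquad 1\le i\le N.
\]
The $i$th gap is an annulus of width between $1$ and $3$. It contains the circuit
$\partial\Lambda_{\rho_i}(x_{i-1})$ and separates zone $i-1$ from zone $i$.

The \emph{piece} $P_i$ is the restriction of $\sfC$ to $x_i+Z_i$, translated by
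$-x_i$. Write $V_i=V(P_i)\subset Z_i$. We call $(t,P_0,\dots,P_N)$ the
\emph{shape}. The steps are not part of the shape, and our aim is to show that
they remain random when the shape is known.

Fix a shape, and view the $i$th gap in coordinates centered at $x_{i-1}$. If
$s_i=s$, the gap is $\Lambda_{\rho_i}\setminus\Lambda_{\rho_i-2}(s)$, with
$P_{i-1}$ outside it and $P_i+s$ inside it. Its \emph{outer ports} are the
vertices of $V_{i-1}$ adjacent to $\Lambda_{\rho_i}$, and its \emph{inner ports}
are the vertices of $V_i\cap\partial\Lambda_{\rho_i-2}$. The ports are determined
by the shape. An outer port $u$ is \emph{located} at $u$, and an inner port $u$
is located at $u+s$.

A \emph{state} of the gap is a pair $(s,F)$, where $s\in\{0,1\}^2$ and $F$ is a set
of edges such that
\begin{itemize}
\item each edge joins a vertex of the gap to a vertex of the gap or to the
location of a port;
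\item each connected component of $F$ contains the location of a port.
\end{itemize}
The components of $F$ induce a partition of the ports. We write $F^\circ$ for the
set of vertices of the gap covered by $F$.

A sequence of states $y=(y_1,\dots,y_N)$, with $y_i=(s_i,F_i)$, defines a subgraph
$X(y)$ of $\Lambda_n$, the union of the $P_i+x_i$ and the $F_i+x_{i-1}$. The
realizations of $(\sfC,s_1,\dots,s_N)$ with the given shape correspond bijectively
to the sequences $y$ for which $X(y)$ is admissible. Put
\[
G(y)=q^{k(X(y))}\,\one\{X(y)\text{ is admissible}\}.
\]
Because $\calA$ is a boundary event, $G$ has two properties.
\begin{itemize}
\item[(G1)] $G(y)$ depends only on the partitions of the ports induced by
$y_1,\dots,y_N$.
\item[(G2)] If $y'$ differs from $y$ only in one gap, which has at most $M$
ports, and $y'$ induces a coarser partition there, then $G(y')\ge q^{-M}G(y)$.
\end{itemize}

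\subsection{Conditional law given the shape}

Apart from the factor $G$, the gaps hardly interact. For a fixed shape, define
\[
h_i(s,F)=\lambda^{|F|}\,q^{-|F^\circ|}\,\Psi\bigl(F^\circ\cup(V_i+s)\bigm|V_{i-1}\bigr),
\]
and let $\bbQ$ be the probability measure on sequences of states given by
\begin{equation}\label{eq:Q}
\bbQ(y)\ \propto\ G(y)\prod_{i=1}^Nh_i(y_i).
\end{equation}

\begin{lemma}\label{lem:product}
The conditional law of $y$ given the shape is at most $e^2\,\bbQ$.
\end{lemma}

\begin{proof}
The steps are uniform and independent of $\sfC$. By Lemma~\ref{lem:law}, the
conditional law is proportional to
\[
G(y)\,\Psi\bigl(V(X(y))\bigr)\prod_{i=1}^N\lambda^{|F_i|}q^{-|F_i^\circ|}.
\]
Let $W_i=x_{i-1}+\bigl(F_i^\circ\cup(V_i+s_i)\bigr)$ be the set of vertices of
$X(y)$ in gap $i$ and zone $i$. Then
\[
\Psi\bigl(V(X(y))\bigr)=\Psi(V_0)\prod_{i=1}^N
\Psi(W_i\mid V_0\cup W_1\cup\dots\cup W_{i-1}).
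\]
In the $i$th factor, replace the conditioning set by its subset
$x_{i-1}+V_{i-1}$. The vertices removed are at distance at least $L-1$ from
$W_i$. By \eqref{eq:mix2}, the logarithm of the whole product changes by at most
$C|\Lambda_n|e^{-c(L-1)}\le1$. By translation invariance, the $i$th factor is now
the one in $h_i(y_i)$. So the unnormalized weights of the two laws agree up to
factors in $[e^{-1},e]$.
\end{proof}

\subsection{Light gaps}

The following function of the shape controls the interaction across gap $i$:
\[
b_i=\#\{\text{ports of gap }i\}+\sum_{v\in V_i}e^{-c(\rho_i-\|v\|)}.
\]
Gap $i$ is \emph{light} if $b_i+|F_i|\le M$, where $M$ is fixed by the next lemma.

\begin{lemma}\label{lem:light}
There is an integer constant $M\ge6$ such that, for any values of the steps and
of $\sfC$ with $|V(\sfC)|\le Kn$, at least half of the offsets $t$ make at least
$N/2$ gaps light.
\end{lemma}

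\begin{proof}
The vertices $v$ of gap $i$ and the locations of its ports satisfy
$\bigl|\|v-x_i\|-\rho_i\bigr|\le2$. Hence
\[
b_i+|F_i|\le C\sum_{v\in V(\sfC)}\exp\bigl(-c\,\bigl|\|v-x_i\|-\rho_i\bigr|\bigr).
\]
Fix $v$. As $t$ varies, $\|v-x_i\|-\rho_i=\|v-x_i\|+iL+t-n$ runs through $L$
consecutive integers, and this interval moves up by at least $L-1$ when $i$
increases by one. So each integer arises from at most two pairs $(i,t)$. It
follows that
\[
\frac1L\sum_t\sum_{i=1}^N(b_i+|F_i|)\le\frac{CKn}L\le\frac{MN}4
\]
for a large constant $M$. On average over $t$, at most $N/4$ gaps are not light.
Markov's inequality concludes the proof.
\end{proof}

A light gap can be rewired so that its connections do not depend on the step.
Adding connections is harmless by (G2), so we need not reproduce the original
ones exactly.

\begin{lemma}\label{lem:saturate}
Fix a shape and an index $i$ with $b_i\le M$. There are four states $(s,F^s)$,
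$s\in\{0,1\}^2$, which we call \emph{saturated}, with the following properties.
\begin{itemize}
\item[\rm(a)] They all induce the same partition of the ports. It is coarser
than, or equal to, the partition induced by any state $(s,F)$ with $|F|\le M$.
\item[\rm(b)] Let $T_i$ consist of the saturated states and the states with
$|F|\le M$. Then $|T_i|\le C$, and any two values of $h_i$ on $T_i$ have ratio at
most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=\partial\Lambda_{\rho_i}$. This circuit lies in the gap for every $s$.
To a port $u$ attach the \emph{arc} $\gamma\cap\Lambda_{2M}(u)$, which is a path
and does not depend on $s$. Attach also a \emph{leg}: the straight path across
the gap from the location of $u$ to $\gamma$, taken horizontal if $u$ is a corner
of $\Lambda_{\rho_i-2}$. The leg has at most three edges and meets $\gamma$ only
at its end. This end is within distance $2$ of $u$, so it lies on the arc of $u$.
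Let $F^s$ be the set of edges of all arcs and legs. Then $(s,F^s)$ is a state and
$|F^s|\le C$.

If the locations of two ports $u,u'$ are joined by a lattice path of at most $M$
edges, then $\|u-u'\|\le M+1$. The end of the leg of $u'$ is then within distance
$M+3\le2M$ of $u$, so the two arcs intersect. As $M\ge6$, this applies in
particular when the two legs meet. Consequently, two ports are connected in $F^s$
if and only if their arcs are linked by a chain of intersecting arcs, a condition
that does not involve $s$. The same observation shows that two ports connected by
a set $F$ with $|F|\le M$ are connected in $F^s$. This proves (a).

For a state in $T_i$, the set $F$ lies within bounded distance of the ports, and
there are at most $M$ ports. So $|T_i|$, $|F|$ and $|F^\circ|$ are bounded. Write
\[
h_i(s,F)=\Bigl[\lambda^{|F|}q^{-|F^\circ|}\,
\Psi\bigl(F^\circ\bigm|V_{i-1}\cup(V_i+s)\bigr)\Bigr]\ \Psi(V_i+s\mid V_{i-1}).
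\]
The bracket lies in $[1/C,C]$. For $v\in V_i$ we have
$\dist(v+s,V_{i-1})\ge\rho_i-\|v\|$, and $\Psi(V_i+s)=\Psi(V_i)$. Thus
\eqref{eq:mix2} gives
\[
\bigl|\log\Psi(V_i+s\mid V_{i-1})-\log\Psi(V_i)\bigr|\le Cb_i\le CM.
\]
Hence $h_i/\Psi(V_i)$ is bounded above and below on $T_i$, which proves (b).
\end{proof}

\section{Fluctuations of the central piece and proof of
Theorem~\ref{thm:RC}}\label{sec:proof}

Put $m=\lceil\sqrt n\rceil$. A shape is \emph{thin} if $V_N$ has at most $Km$
vertices in every box of radius $m$. For a given shape, define the random sets
\[
H=\{i:\ b_i\le M,\ y_i\in T_i\},\qquad J=\{i:\ b_i\le M,\ y_i\text{ is saturated}\}.
\]
Then $J\subset H$, and every light gap belongs to $H$.

\begin{lemma}\label{lem:spread}
For every thin shape and every $z\in\Z^2$,
\[
\bbQ\bigl(z-x_N\in V_N,\ |H|\ge N/2\bigr)\le\frac{C\log n}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
\emph{Many gaps are saturated.} Condition on $H$ and on the states $y_j$,
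$j\notin H$, and let $i\in H$. By (G1), (G2) and Lemma~\ref{lem:saturate},
replacing $y_i$ by a saturated state divides the weight \eqref{eq:Q} by at most a
constant. Since $|T_i|\le C$, there is a constant $\delta>0$ such that $y_i$ is
saturated with conditional probability at least $\delta$, whatever the other
states are. So $|J|$ dominates a binomial variable with parameters $|H|$ and
$\delta$. By Hoeffding's inequality,
\begin{equation}\label{eq:J}
\bbQ\bigl(|H|\ge N/2,\ |J|<\delta N/4\bigr)\le e^{-\delta^2N/4}.
\end{equation}

\emph{Saturated gaps give independent steps.} Condition instead on $J$ and on the
states $y_j$, $j\notin J$, and suppose that $|J|\ge\delta N/4$. By (G1) and
Lemma~\ref{lem:saturate}(a), the factor $G$ is now constant. Hence the steps
$s_i$, $i\in J$, are independent, with laws proportional to $h_i(s,F^s)$. By
Lemma~\ref{lem:saturate}(b), each of the four values has probability at least a
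constant $\kappa>0$. The characteristic function $\chi_i$ of $s_i$ therefore
satisfies
\[
|\chi_i(\theta)|^2\le1-2\kappa^2(2-\cos\theta_1-\cos\theta_2)
\le e^{-4\kappa^2(\theta_1^2+\theta_2^2)/\pi^2},\qquad\theta\in[-\pi,\pi]^2.
\]
By Fourier inversion, $x_N$ takes any given value with conditional probability at
most
\[
\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\prod_{i\in J}|\chi_i(\theta)|\,d\theta
\le\frac C{|J|}\le\frac CN.
\]
By Hoeffding's inequality in each coordinate, $x_N$ is within distance $m-1$ of
its conditional mean except with probability $4e^{-2(m-1)^2/N}\le4e^{-8L}\le1/n$.
Outside this exceptional event, $z-x_N$ lies in a box of radius $m$ determined by
the conditioning, and this box contains at most $Km$ points of $V_N$. So the
conditional probability that $z-x_N\in V_N$ is at most
\[
Km\cdot\frac CN+\frac1n\le\frac{C\log n}{\sqrt n}.
\]
Together with \eqref{eq:J}, this proves the lemma.
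\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RC}]
Let $\calE$ be the event that $\sfC$ has at most $Kn$ vertices in total, and at
most $Km$ vertices in each box of radius $m$ contained in $\Lambda_n$. By
Proposition~\ref{prop:thin},
\[
\mu(\calE^c)\le e^{-n}+|\Lambda_n|e^{-m}\le1/n.
\]
Let $\|z\|\le n/2$. Since $\rho_N=\frac78n+O(L)$ and $\|x_N\|\le N=o(n)$, the
central zone $x_N+Z_N$ always contains $z$ and is at distance more than $2m$ from
$\partial\Lambda_n$. Hence $z\in\sfC$ if and only if $z-x_N\in V_N$, and on $\calE$
the shape is thin.

The event $\calE\cap\{z\in\sfC\}$ depends only on $\sfC$. Given $\sfC\in\calE$,
Lemma~\ref{lem:light} shows that $|H|\ge N/2$ with probability at least $1/2$.
Therefore
\[
\mu(z\in\sfC)\le\frac1n+2\,\mathrm{Prob}\bigl(\text{the shape is thin},\
z-x_N\in V_N,\ |H|\ge N/2\bigr).
\]
Condition on the shape and apply Lemmas~\ref{lem:product} and~\ref{lem:spread}.
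The last probability is at most $C\log n/\sqrt n$, as required.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aiz80} M.~Aizenman, Translation invariance and instability of phase
coexistence in the two dimensional Ising system, \emph{Comm. Math. Phys.} 73
(1980), 83--94.

\bibitem{Ale98} K.~S.~Alexander, On weak mixing in lattice models, \emph{Probab.
Theory Related Fields} 110 (1998), 441--471.

\bibitem{BD12} V.~Beffara and H.~Duminil-Copin, The self-dual point of the
two-dimensional random-cluster model is critical for $q\ge1$, \emph{Probab. Theory
Related Fields} 153 (2012), 511--542.

\bibitem{CIV08} M.~Campanino, D.~Ioffe and Y.~Velenik, Fluctuation theory of
connectivities for subcritical random cluster models, \emph{Ann. Probab.} 36
(2008), 1287--1321.

\bibitem{CDIV14} L.~Coquille, H.~Duminil-Copin, D.~Ioffe and Y.~Velenik, On the
Gibbs states of the noncritical Potts model on $\Z^2$, \emph{Probab. Theory
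Related Fields} 158 (2014), 477--512; arXiv:1205.4659.

\bibitem{CV12} L.~Coquille and Y.~Velenik, A finite-volume version of
Aizenman--Higuchi theorem for the 2d Ising model, \emph{Probab. Theory Related
Fields} 153 (2012), 25--44; arXiv:1003.6034.

\bibitem{DS85} R.~L.~Dobrushin and S.~B.~Shlosman, The problem of translation
invariance of Gibbs states at low temperatures, \emph{Soviet Sci. Rev. Sect. C
Math. Phys. Rev.} 5 (1985), 53--195.

\bibitem{DGHM16} H.~Duminil-Copin, A.~Glazman, A.~Hammond and I.~Manolescu, On the
probability that self-avoiding walk ends at a given point, \emph{Ann. Probab.} 44
(2016), 955--983; arXiv:1305.1257.

\bibitem{DRT19} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Sharp phase transition
for the random-cluster and Potts models via decision trees, \emph{Ann. of Math.}
189 (2019), 75--99; arXiv:1705.03104.

\bibitem{FP81} J.~Fr\"ohlich and C.-E.~Pfister, On the absence of spontaneous
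symmetry breaking and of crystalline ordering in two-dimensional systems,
\emph{Comm. Math. Phys.} 81 (1981), 277--298.

\bibitem{GH00} H.-O.~Georgii and Y.~Higuchi, Percolation and number of phases in
the two-dimensional Ising model, \emph{J. Math. Phys.} 41 (2000), 1153--1169.

\bibitem{GM} A.~Glazman and I.~Manolescu, Structure of Gibbs measures for planar
FK-percolation and Potts models, arXiv:2106.02403.

\bibitem{Gri06} G.~Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem{Hig81} Y.~Higuchi, On the absence of non-translation invariant Gibbs
states for the two-dimensional Ising model, in \emph{Random Fields (Esztergom,
1979)}, North-Holland, 1981, 517--534.

\bibitem{Kes63} H.~Kesten, On the number of self-avoiding walks, \emph{J. Math.
Phys.} 4 (1963), 960--969.

\bibitem{Ric07} T.~Richthammer, Translation-invariance of two-dimensional Gibbsian
point processes, \emph{Comm. Math. Phys.} 274 (2007), 81--122.

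\end{thebibliography}

\end{document}
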